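\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{fact}[prop]{Fact}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Strongly Obtuse Lattice Triangles]{A Short Classification of Strongly Obtuse Lattice Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the theorem of Larsen, Norton, and Zykoski that determines the rational lattice triangles having an angle of at least $\frac{3\pi}{4}$. The proof works for all angles of at least $\frac{2\pi}{3}$. It combines a second-order version of the Mirzakhani--Wright criterion with one explicit family of cylinders.
\end{abstract}

\maketitle

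\section{Introduction}

On which triangular tables does a billiard ball move as predictably as it does on a square one?

When the angles of the table are rational multiples of $\pi$, its trajectories become straight lines on a compact translation surface, called the unfolding \cite{ZK}. The triangle has the \emph{lattice property} if the derivatives of the affine automorphisms of this surface form a lattice in $\mathrm{SL}_2(\mathbb{R})$. Veech \cite{Veech} showed that the flow in each direction is then periodic or uniquely ergodic, and he found an infinite family of isosceles examples.

The acute and right lattice triangles were determined by Kenyon and Smillie \cite{KS} and Puchta \cite{Puchta}. The known obtuse ones are Veech's family, a second family due to Vorobets \cite{Vorobets} and Ward \cite{Ward}, and Hooper's triangle $(\frac{\pi}{12},\frac{\pi}{3},\frac{7\pi}{12})$ \cite{Hooper}. Larsen, Norton, and Zykoski \cite[Theorem 1.1]{LNZ} proved that there are no others with an angle $\ge 135^\circ$. For angles $>120^\circ$, they showed that any further example lies in one of three explicit infinite families. More recently, almost all triangles with largest angle between $90^\circ$ and $120^\circ$ were excluded in \cite{ACOTZZ}. We prove the theorem of \cite{LNZ} in the following stronger form.

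\begin{thm}
\label{main}
Among rational triangles with an angle $\ge 120^\circ$, those with the lattice property are exactly those whose angles are $(\frac{\pi}{m},\frac{\pi}{m},\frac{(m-2)\pi}{m})$ or $(\frac{\pi}{2m},\frac{\pi}{m},\frac{(2m-3)\pi}{2m})$ for an integer $m$.
\end{thm}

Both families have the lattice property by \cite{Veech,Vorobets,Ward}, so the task is to exclude all other triangles.

The proof in \cite{LNZ} uses a criterion of Mirzakhani and Wright \cite[Theorem 7.5]{MW}, which builds on \cite{Moller,McMullen,Filip} and comes from the first derivative of the period matrix along the Teichm\"uller disc. To apply it, one must find a unit modulo the common denominator of the angles that satisfies \emph{two} inequalities at once. In \cite{LNZ} this takes rational approximation, bounds for the Jacobsthal function, and a computer search through all denominators up to $10000$. Seven leftover triangles require a separate computation of orbit closures.

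Our observation is that when one inequality holds and the criterion nevertheless fails, the \emph{second} derivative can be computed as a sum of two residues, and this sum is nonzero for a simple reason of divisibility. In effect only \emph{one} inequality is left, and a suitable unit can be written down. This yields the following reduction.

\begin{thm}
\label{reduction}
Suppose that a lattice triangle has angles $(\frac{p\pi}{n},\frac{q\pi}{n},\frac{r\pi}{n})$, where $\gcd(p,q,r)=1$, $p\le q$, and $r\ge\frac{2n}{3}$. Then $\gcd(p,q)=1$, $p\in\{1,2,4\}$, and $p$ divides $n$. If $p=4$, then $n\ge 8q+4$.
\end{thm}

The unfoldings that survive contain regular polygons, and this makes it easy to exhibit parallel cylinders with incommensurable moduli. Beyond standard facts, the exclusion argument uses only a theorem of M\"oller and a theorem of Veech (Facts \ref{moller} and \ref{veech}), both of which also underlie \cite{LNZ}. We neither use nor reprove the list in \cite[Theorem 4.1]{LNZ} of the triangles that escape the first-order criterion.

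In \S2 we derive the criterion to both orders. In \S3 we deduce Theorem \ref{reduction}, and in \S4 we construct the cylinders and finish the proof of Theorem \ref{main}.

\textbf{Credits:} Part (1) of Proposition \ref{criterion} is due to Mirzakhani and Wright, and its arithmetic form to \cite[Proposition 2.1]{LNZ}; we include a proof. Lemma \ref{variation} uses the classical $L^2$ estimate behind the Ahlfors--Rauch formula \cite{Ahlfors}. The term ``usable,'' the special role of $1,2,4$, and the kinds of units chosen in \S3 come from \cite[\S\S3, 5]{LNZ}. The cylinders of \S4 generalize those used for $(p,q)=(1,4)$ in \cite{Hooper} and \cite[\S10]{LNZ}. They are swept out by perpendicular billiard paths of the sort studied in \cite{VGS}.

\section{Derivation of the Criterion}

We denote by $(p,q,r)$ the triangle $ABC$ with angles $(\frac{p\pi}{n},\frac{q\pi}{n},\frac{r\pi}{n})$, where $n=p+q+r$ and $\gcd(p,q,r)=1$, and we put $s=p+q$. The angle at $C$ is always obtuse, so $s<r$. In this section $p$ and $q$ may come in either order. Congruences are modulo $n$ unless stated otherwise.

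\begin{defn}
A \emph{conjugate} of $(p,q)$ is a pair of positive integers $(P,Q)$ such that $P+Q<n$ and $(P,Q)\equiv(ap,aq)$ for a unit $a$ modulo $n$. It is \emph{usable} if $2a\not\equiv2$, or equivalently if $(2P,2Q)\not\equiv(2p,2q)$.
\end{defn}

\begin{prop}
\label{criterion}
Suppose that $(p,q)$ has a conjugate $(P,Q)$ with $P<2p$ for which one of the following holds:
\begin{enumerate}
\item $(P,Q)$ is usable, and either $Q<2q$ or $P+Q>2s$;
\item $2q\le Q<4q$ and $4s-n<P+Q\le2s$, while $\gcd(p,q)=1$ and $s\ge3$.
\end{enumerate}
Then $(p,q,r)$ is not a lattice triangle.
\end{prop}

We first recall the standard description of the unfolding (see \cite[\S6]{MW}). It is tiled by $2n$ copies of the triangle, and by the Schwarz--Christoffel formula it is the compact Riemann surface $X$ with 1-form $\omega$ given by
$$y^n=z^p(z-1)^q,\qquad \omega=\frac{y\,dz}{z(z-1)}.$$
The copies of $A,B,C$ are the points over $z=0,1,\infty$, and we let $\Sigma$ be the set of all of them. Let $T$ be the automorphism $y\mapsto e^{2\pi i/n}y$. A function, form, or cohomology class has \emph{weight} $a$ if $T^*$ multiplies it by $e^{2\pi ia/n}$. The surface $X\setminus\Sigma$ retracts equivariantly onto a graph with one free orbit of vertices and two free orbits of edges. So for $a\not\equiv0$, the classes of weight $a$ in $H^1(X\setminus\Sigma,\C)\supset H^1(X,\C)$ form a line.

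For integers $P,Q,a$ with $(P,Q)\equiv(ap,aq)$, set
$$y_{P,Q}=y^az^{(P-ap)/n}(z-1)^{(Q-aq)/n},\qquad \omega_{P,Q}=\frac{y_{P,Q}\,dz}{z(z-1)}.$$
Both have weight $a$. The function $y_{P,Q}$ is a branch of $z^{P/n}(z-1)^{Q/n}$, and subscripts add when such functions are multiplied.

Near a point of $\Sigma$, let $x$ be whichever of $z$, $z-1$, $1/z$ vanishes there. We say that $x^{e/n}h(x)$ and $x^{e/n}h(x)\frac{dx}{x}$ have \emph{exponent} $e$ if $h$ is holomorphic and $h(0)\ne0$, and we list the exponents at $A,B,C$ as a triple. The exponents of $y_{P,Q}$ are $(P,Q,-P-Q)$, and those of $\omega_{P,Q}$ are $(P,Q,n-P-Q)$. In particular, $\omega_{P,Q}$ is holomorphic when $P,Q>0$ and $P+Q<n$.

\begin{fact}
\label{moller}
\cite[Proposition 2.4]{Moller} Let $(X,\omega)$ be any lattice surface, and let $V\subset H^1(X,\C)$ be a Galois conjugate of the plane spanned by $[\omega]$ and $[\bar\omega]$. Then $V$ is spanned by the classes of a holomorphic 1-form and its complex conjugate.
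\end{fact}

We will also use the standard fact that a smooth, closed, square-integrable 1-form on $X\setminus\Sigma$ defines a class in $H^1(X,\C)$, and that for two such forms $\int\varphi\wedge\varphi'$ depends only on their classes. Integrals are over $X$, and $\|\cdot\|$ is the $L^2$ norm for the area form $\frac i2\omega\wedge\bar\omega$.

\begin{lem}
\label{variation}
Suppose that $(p,q,r)$ is a lattice triangle and that $(P,Q)$ is a conjugate. Write $\theta=\omega_{P,Q}=F\omega$, and let $\theta^*$ be a holomorphic 1-form whose weight differs from that of $\theta$. Then
\begin{equation}
\label{first}
\int F\,\theta^*\wedge\bar\omega=0.
\end{equation}
If, moreover, $F'\omega+F\bar\omega$ is a smooth, exact, square-integrable form on $X\setminus\Sigma$ for some function $F'$, then
\begin{equation}
\label{second}
\int F'\,\theta^*\wedge\bar\omega=0.
\end{equation}
\end{lem}

\begin{proof}
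Consider a closed square-integrable form $\varphi=G\omega+H\bar\omega$ whose class is $\lambda[\bar\theta]$ for some $\lambda\in\C$. Then
\begin{equation}
\label{estimate}
\|G\|\le\|H\|\qquad\text{and}\qquad\int H\,\theta^*\wedge\bar\omega=0.
\end{equation}
Indeed, $\|G\|^2-\|H\|^2=\frac i2\int\varphi\wedge\bar\varphi=-|\lambda|^2\|F\|^2$. The integral in \eqref{estimate} equals $\int\theta^*\wedge\varphi=\lambda\int\theta^*\wedge\bar\theta$, which vanishes because $\theta^*\wedge\bar\theta$ has nonzero weight.

Let $a$ be the weight of $\theta$. An automorphism of $\C$ taking $e^{2\pi i/n}$ to $e^{2\pi ia/n}$ carries the lines of weight $\pm1$ to those of weight $\pm a$. So the span of $[\theta],[\bar\theta]$ is a Galois conjugate of the span of $[\omega],[\bar\omega]$. For $0<t<1$, the form $\omega+t\bar\omega$ defines an affine image of $(X,\omega)$. This is again a lattice surface, and its 1-form and the conjugate form span the same plane as $\omega$ and $\bar\omega$. By Fact \ref{moller}, it has a nonzero holomorphic form $\theta_t=F_t\,(\omega+t\bar\omega)$ of class $\mu[\theta]+\lambda[\bar\theta]$. Since $\frac i2\int\theta_t\wedge\bar\theta_t>0$, we have $\mu\ne0$, and we scale so that $\mu=1$.

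Apply \eqref{estimate} to $\theta_t-\theta=(F_t-F)\omega+tF_t\bar\omega$. We get $\|F_t-F\|\le t\|F_t\|$, so that $F_t\to F$ in $L^2$ as $t\to0$. We also get $\int F_t\,\theta^*\wedge\bar\omega=0$, and \eqref{first} follows in the limit. Next apply \eqref{estimate} to
$$\frac{\theta_t-\theta}{t}-(F'\omega+F\bar\omega)=\Big(\frac{F_t-F}{t}-F'\Big)\omega+(F_t-F)\bar\omega.$$
This shows that $(F_t-F)/t\to F'$ in $L^2$. As $\int(F_t-F)\,\theta^*\wedge\bar\omega=0$ for all $t$, we obtain \eqref{second}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Assume that the triangle has the lattice property. We keep the notation of the lemma, so $F=y_{P-p,Q-q}$.

(1) Take $\theta^*=\omega_{2p-P,\,2q-Q}$ if $Q<2q$, and $\theta^*=\omega_{2p-P,\,n+2q-Q}$ if $P+Q>2s$. This form is holomorphic and has weight $2-a\not\equiv a$. In the first case $F\theta^*=\omega$, which contradicts \eqref{first}. In the second case $F\theta^*=(z-1)\omega$. The poles of $y$ are at the copies of $C$, where $y\bar\omega=O(|x|^{(r-s)/n})\,|dx/x|$, so Stokes' theorem gives $\int dy\wedge\bar\omega=0$. Since $n\,dy=(s(z-1)+q)\,\omega$, we find
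$$\int(z-1)\,\omega\wedge\bar\omega=-\frac qs\int\omega\wedge\bar\omega\ne0,$$
again contradicting \eqref{first}.

(2) Take $\theta^*=\omega_{4p-P,\,4q-Q}$, which is holomorphic by hypothesis and satisfies $F\theta^*=y^2\omega$. Its weight is not $a$, because $4p-P$ and $P$ are distinct integers in $(0,n)$.

To construct $F'$ we use the meromorphic form $\eta=\omega_{n-p,\,-q}$, of weight $-1$. Near each point of $\Sigma$, termwise integration gives primitives $\zeta$ of $\omega$ and $\xi$ of $\eta$. The exponents are
$$\zeta:\ (p,\,q,\,r),\qquad \xi:\ (n-p,\,-q,\,s),\qquad F:\ (P-p,\,Q-q,\,s-P-Q).$$
Each point of $\Sigma$ is fixed by a nontrivial power of $T$, so a primitive of weight $-1$ can contain no constant of integration there. If $\eta$ were exact on $X\setminus\Sigma$, it would have a primitive of weight $-1$, and this would equal $\xi$ near $\Sigma$. Its $n$th power would be a rational function of $z$ with orders $n-p,-q,s$ at $0,1,\infty$ and no other poles. That is impossible, as these orders have positive sum. Hence $[\eta]$ spans the line of weight $-1$, and there are a constant $\kappa\ne0$ and a smooth function $g$ of weight $-1$ on $X\setminus\Sigma$ with
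$$dg=\bar\omega+\kappa\eta,\qquad\text{and}\qquad g=\bar\zeta+\kappa\xi\ \text{ near }\Sigma.$$

Define $F'$ by $F'\omega=g\,dF+\kappa F\eta$, so that $F'\omega+F\bar\omega=d(Fg)$. This form is square-integrable. Indeed, $F\xi$ is holomorphic, because its exponents $(n+P-2p,\ Q-2q,\ 2s-P-Q)$ are nonnegative. And $d(F\bar\zeta)=O(|x|^{1/n})\,|dx/x|$, because the exponents $(P,Q,n-P-Q)$ of $F\zeta$ are positive. So \eqref{second} applies.

The forms $y^2\,dF/F$ and $y^2\eta$ are holomorphic on $X\setminus\Sigma$, so there
$$F'\,\theta^*\wedge\bar\omega=y^2\Big(g\frac{dF}{F}+\kappa\eta\Big)\wedge dg=-d\Omega,\qquad \Omega=y^2\Big(\frac{g^2}{2}\frac{dF}{F}+\kappa g\eta\Big).$$
By Stokes' theorem, the integral in \eqref{second} is the limit of the integral of $\Omega$ over small circles around the points of $\Sigma$. The copies of $A$ contribute nothing, as $y$ and $g$ tend to $0$ there and $\eta$ is holomorphic. At the copies of $B$ and $C$ we have $g=\kappa\xi\,(1+o(1))$, because $-q<q$ and $s<r$. Also $y\eta=dz/(z-1)$, so $y\xi=y\eta\big/\frac{d\xi}{\xi}$ tends to $-n/q$ at $B$ and to $-n/s$ at $C$. At these points, therefore,
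$$\Omega=\kappa^2(y\xi)^2\Big(\frac12\frac{dF}{F}+\frac{d\xi}{\xi}\Big)+o(1)\frac{dx}{x}.$$
The circles around the copies of one vertex together wind $n$ times around $x=0$. Reading off the exponents of $F$ and $\xi$, we obtain
\begin{align*}
\int F'\,\theta^*\wedge\bar\omega
&=2\pi i\,\kappa^2\left(\frac{n^2}{q^2}\Big(\frac{Q-q}{2}-q\Big)+\frac{n^2}{s^2}\Big(\frac{s-P-Q}{2}+s\Big)\right)\\
&=\pi i\,\kappa^2n^2\left(\frac{3s-P-Q}{s^2}-\frac{3q-Q}{q^2}\right).
\end{align*}
This vanishes by \eqref{second}. Since $\gcd(q,s)=1$, it follows that $s^2$ divides $3s-P-Q$. But $0<3s-P-Q<3s\le s^2$, a contradiction.
\end{proof}

\section{Reduction to the case $p=1,2,4$}

In this section $(p,q,r)$ is a lattice triangle with $p\le q$ and $r\ge\frac{2n}{3}$, that is, $n\ge3s$. Theorem \ref{reduction} is trivial for $p=q=1$, so we assume $s\ge3$. Note that a conjugate with $P<p$ is always usable, since $0<2p-2P<n$. Note also that $ap$, $aq$, and $as$ are nonzero modulo $n$ for every unit $a$.

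\begin{lem}
\label{strip}
We have $\gcd(p,q)=1$, and no usable conjugate has $P<2p$.
\end{lem}

\begin{proof}
The number $h=\gcd(p,q)$ is a unit modulo $n$. If $h>1$, then $(p/h,q/h)$ is a usable conjugate to which Proposition \ref{criterion}(1) applies. So $h=1$.

Suppose that $(P,Q)$ is a usable conjugate with $P<2p$. By Proposition \ref{criterion}(1), we have $Q\ge2q$ and $P+Q\le2s$. But then $Q<2s\le4q$ and $P+Q>2q\ge s\ge4s-n$, so Proposition \ref{criterion}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $d=\gcd(p,n)$.

\emph{Step 1: $d\in\{1,2,4\}$, and $n/4$ is odd if $d=4$.}
Suppose that an odd prime $\ell$ divides $d$, and choose $k$ with $kq\equiv1$ mod $\ell$. For $j=1,2$, the number $a_j=1+jkn/\ell$ is coprime to every prime factor of $n$ other than $\ell$. Since $2a_1-a_2=1$, one of the $a_j$ is a unit. It takes $(p,q)$ to $(p,q+jn/\ell)$. The sum of these entries is at most $s+\frac{2n}{3}\le n$, and it is not $n$ because $a_js\not\equiv0$. So this pair is a usable conjugate, contrary to Lemma \ref{strip}. Likewise, if $4\mid d$ and $8\mid n$, then $q$ is odd, and the unit $1+qn/4$ gives the usable conjugate $(p,q+n/4)$.

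\emph{Step 2: $p=d$.}
Suppose that $d<p$. Lift the inverse of $p/d$ modulo $n/d$ to a unit $a$ modulo $n$, so that $(ap,aq)\equiv(d,Q)$ with $0<Q<n$. By Lemma \ref{strip} this pair is not a conjugate, so $n-d<Q<n$. This is impossible if $d=1$. If $d=2$, then $Q=n-1$ and $a(p+2q)\equiv0$, although $0<p+2q<n$. If $d=4$, then $q$ is odd, and the unit $a+n/2$ gives the usable conjugate $(4,Q-n/2)$, contrary to Lemma \ref{strip}.

\emph{Step 3: if $p=4$, then $n\ge8q+4$.}
Here $n=4m$ with $m$ and $q$ odd, and we must show that $m>2q$. The unit $2-qm$ takes $(q,p)$ to $(2q-m,8)$. If $m<2q$, this pair is a conjugate of $(q,p)$. Its first entry is less than $2q$, and its second entry is $2p$. Their sum $2s-m$ lies in $(4s-n,2s]$, since $2s<3m$. So Proposition \ref{criterion}(2) applies with $p$ and $q$ exchanged, a contradiction.
\end{proof}

\section{The families $p=1,2,4$}

We now assume that $p<q$, that $n\ge3s$, and that $p$ divides $n$. Cylinders are understood to be maximal, and the modulus of a cylinder is its width divided by its circumference.

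\begin{fact}
\label{veech}
\cite{Veech} On a lattice surface, the ratio of the moduli of two parallel cylinders is rational.
\end{fact}

\begin{defn}
A pair $(k,u)$ of positive integers is \emph{admissible} if $u\le q$, $kq+u\le\frac n2$, and $p$ divides both $(k-1)q+u$ and $(k+1)q-u$. We set
$$M(u)=\frac{\sin(u\pi/n)}{\cos((q-u)\pi/n)}.$$
\end{defn}

Scale the triangle so that $|BC|=1$, and let $c=|AB|$.

\begin{lem}
\label{cylinder}
If $(k,u)$ is admissible, then $X$ contains a cylinder whose modulus is a rational multiple of $M(u)/c$, and whose normal direction makes the angle $((k-1)q+u)\frac{\pi}{n}$ with a copy of $AB$.
\end{lem}

\begin{proof}
The triangles of $X$ are joined in pairs along the copies of $AB$ to form kites. Cut each kite along the diagonal joining its two copies of $C$. Since $p$ divides $n$, the pieces around a copy of $A$ form a regular $\frac np$-gon with nonsingular center, whose axes of symmetry run along edges of the triangles. The pieces around a copy of $B$ are isosceles triangles with apex angle $2\beta$, where $\beta=q\pi/n<\pi/3$. Every copy of $C$ is singular, because $r$ does not divide $n$.

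Let $\psi=(q-u)\pi/n\in[0,\beta)$. After rotating $X$, we may lay out $k+1$ consecutive isosceles triangles around $B=0$ in the plane, forming a fan with outer vertices
$$C_j=e^{i((2j-k-1)\beta+\psi)},\qquad 0\le j\le k+1.$$
The regular polygons glued to the sides $C_0C_1$ and $C_kC_{k+1}$ have centers $A_-=ce^{-i(k\beta-\psi)}$ and $A_+=ce^{i(k\beta+\psi)}$. By admissibility the angles $k\beta\pm\psi$ are multiples of $p\pi/n$, so both polygons have a horizontal axis of symmetry.

Admissibility also gives $(k+1)\beta-\psi\le\pi/2$. In particular $k\beta<\pi/2$, so $(k+1)\beta+\psi<\max(3\beta,2k\beta)<\pi$. Hence the fan is a simple polygon, and
$$\max(0,\re C_{k+1})\le\re C_0<\re C_k\le\re C_j\qquad(1\le j\le k).$$
A vertical line lying strictly between $C_0$ and $C_k$ therefore meets the boundary of the fan exactly twice, on $C_0C_1$ and on $C_kC_{k+1}$. There it passes into the two regular polygons. Each is convex and symmetric about its horizontal axis, so the line reaches that axis before leaving the polygon. We obtain a nonsingular vertical segment in $X$, with both ends on horizontal edges of triangles, of length
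$$L=c\sin(k\beta+\psi)+c\sin(k\beta-\psi)=2c\sin k\beta\,\cos\psi.$$

By the construction of the unfolding, reflection in the direction of an edge is induced by an isometry of $X$ that fixes every edge in that direction pointwise. Our segment and its mirror image thus form a closed geodesic of length $2L$, possibly traversed several times. These geodesics sweep out a cylinder whose circumference is $2L$ divided by an integer. The two limiting lines pass through the singular points $C_0$ and $C_k$, so the cylinder is maximal, and its width is
$$\re C_k-\re C_0=2\sin k\beta\,\sin(\beta-\psi).$$
The ratio of this width to $L$ is $M(u)/c$. Finally, the horizontal makes the angle $k\beta-\psi=((k-1)q+u)\frac\pi n$ with $BA_-$.
\end{proof}

\begin{lem}
\label{irrational}
If $(k,u)$ and $(k',u')$ are admissible and $u<u'$, then the ratio $\rho=M(u')/M(u)$ is irrational.
\end{lem}

\begin{proof}
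Since $1/M(u)=\cos\beta\cot(u\pi/n)+\sin\beta$ decreases with $u$, we have $\rho>1$. If $\rho$ is rational, then some prime $\ell$ divides its numerator in lowest terms. Extend the $\ell$-adic valuation to a valuation $v$ on the algebraic numbers with $v(\ell)=1$, so that $v(\rho)\ge1$. We can write
$$\rho=\frac{(2\sin\chi_1)(2\sin\chi_2)}{\big(2\sin\frac{u\pi}{n}\big)\big(2\cos\frac{(q-u')\pi}{n}\big)},\qquad \chi_1=\frac{u'\pi}{n},\quad \chi_2=\frac\pi2-\frac{(q-u)\pi}{n}.$$
Here $0<\chi_1<\chi_2<\pi/2$, because $q+u'\le n/2$ and $0<u<q$. The denominator is an algebraic integer, so $v(2\sin\chi_1)+v(2\sin\chi_2)\ge1$.

If $\chi\in(0,\pi/2)$ is a rational multiple of $\pi$, then $e^{2i\chi}$ is a root of unity of order $N\ge3$. It is classical that $v(2\sin\chi)=v(1-e^{2i\chi})$ is $1/\phi(N)$ if $N$ is a power of $\ell$, and is $0$ otherwise, where $\phi$ is Euler's function. So $v(2\sin\chi)\le\frac12$, with equality only for $(\ell,\chi)=(2,\frac\pi4)$ and $(3,\frac\pi3)$. As $\chi_1\ne\chi_2$, equality cannot hold for both, a contradiction.
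\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two known families are $p=q=1$, and $(p,q)=(1,2)$ with $n$ even. By Theorem \ref{reduction}, any other lattice triangle with $p\le q$ and $n\ge3s$ has $p<q$ and $p\mid n$, and belongs to a row of the following table. In the last row, $w\in\{1,3\}$ is chosen so that $4$ divides $q+w$.
$$
\begin{array}{l|c|c|l}
\text{Triangle} & (k,u) & (k',u') & \text{Bound needed}\\ \hline
p=1,\ q\ge2,\ n\text{ odd} & (1,1) & (1,2) & n\ge2q+4\\
p=1,\ q=3,\ n\text{ even} & (1,1) & (1,3) & n\ge12\\
p\in\{1,2\},\ q\ge4,\ n\text{ even} & (1,2) & (1,4) & n\ge2q+8\\
p=2,\ q=3 & (2,1) & (1,2) & n\ge14\\
p=4,\ q=5 & (4,1) & (2,3) & n\ge42\\
p=4,\ q\ge7 & (2,w) & (2,w+4) & n\ge4q+14
\end{array}
$$
In each row, both pairs are admissible provided that the bound in the last column holds. The first four bounds follow from $n\ge3(p+q)$, together with the evenness of $n$ in the third row. The last two follow from $n\ge8q+4$.

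The automorphism $T$ rotates directions by $2\pi/n$ and permutes the copies of $AB$ transitively. So a power of $T$ makes one of the two cylinders given by Lemma \ref{cylinder} parallel to the other, as long as $n$ is odd or $(k-1)q+u$ and $(k'-1)q+u'$ have the same parity. This is so in every row. By Lemma \ref{irrational} the ratio of the two moduli is irrational, contradicting Fact \ref{veech}.
\end{proof}

\end{document}
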